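# Three-designs suffice for optimal low-rank matrix recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $O(rd)$ rank-one measurements drawn from any real or complex projective 3-design recover all $d\times d$ self-adjoint matrices of rank $r$ by convex programming. Recovery is uniform, stable and robust. This is the Gaussian rate, and it is optimal. The best previous bound was $O(r^3d\log d)$, both for general 3-designs and for stabilizer states. The theorem answers the questions of Kueng, Zhu and Gross on the rank dependence and the logarithmic factor for Clifford orbits, and it proves a conjecture of Gilles. It also applies to Clifford orbits in any fixed odd prime local dimension.

## 1. Introduction

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $d\ge2$. Let $H_d$ be the space of self-adjoint $d\times d$ matrices over $\mathbb F$, with Schatten norms $\|\cdot\|_p$. Let $\mu$ be a probability measure on the sphere $\{a\in\mathbb F^d:|a|^2=d\}$. It is a *$k$-design* if $(aa^*)^{\otimes k}$ has the same mean under $\mu$ as under the uniform measure.

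Draw $a_1,\dots,a_m$ independently from $\mu$ and put $\mathcal AZ=(a_k^*Za_k)_{k\le m}$. Given $y=\mathcal AX+w$, one estimates $X$ by one of the programs

$$\min\|Z\|_1\quad\text{subject to}\quad\|\mathcal AZ-y\|_{\ell_q}\le\varepsilon,\tag{P1}$$

$$\min\|\mathcal AZ-y\|_{\ell_q}\quad\text{subject to}\quad Z\succeq0.\tag{P2}$$

The case $X=xx^*$ is phase retrieval by PhaseLift. Gross, Krahmer and Kueng [GKK] proposed designs as a way to measure how much randomness these programs need.

### Previous results

| Ensemble | Sufficient $m$ for rank $r$ | Source |
|---|---|---|
| Gaussian | $O(rd)$ | [CL] for $r=1$; [KRT], [KKRT] |
| 4-designs | $O(rd\log d)$ | [KRT], [KKRT] |
| 4-designs | $O(rd)$ | Huang and Li [HL] |
| 3-designs, one fixed signal, $r=1$ | $O(d^{5/3}\log^2d)$ | [GKK] |
| Qubit stabilizer states, worst-case Clifford orbits | $O(r^3d\log d)$ | Kueng, Zhu and Gross [KZG] |
| 3-designs | $O(r^3d\log d)$ | Gilles [G] |
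| **3-designs** | $O(rd)$ | **this paper** |

Some 2-designs require order $d^2$ measurements even for $r=1$ [GKK]. Order three is therefore the critical case. It is also the order attained by stabilizer states, which are not 4-designs.

Kueng, Zhu and Gross expected their factor $r^3$ to be an artifact of the proof. They asked whether the logarithm is necessary, and whether their results extend to real and qudit Clifford groups. Gilles conjectured that $r^3$ can be replaced by $r$ for every 3-design.

### Results

Write $S_Z(a)=a^*Za$ and $\mu(f)=\int f\,d\mu$. For functions, $\|f\|$ and $\langle f,g\rangle$ denote the norm and inner product of $L_2(\mu)$. Call $\mu$ **$L$-regular** if it is a 2-design and

$$\mu(S_Z^2S_Y)\le L\,\|S_Z\|^2\operatorname{tr}Y\qquad\text{for all }Z\in H_d,\ Y\succeq0.\tag{1}$$

This is a bound on the shadow norm of [HKP]. Every 3-design is 6-regular (Section 2). Let $e_r(X)$ be the sum of all but the $r$ largest singular values of $X$.

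**Theorem 1.** *For each $L$ there are $C,c>0$ with the following property. Let $\mu$ be $L$-regular, let $1\le r\le d$ be an integer, and let $m\ge Crd$. With probability at least $1-e^{-cm/r}$, the following hold simultaneously for all $X\in H_d$, $w\in\mathbb R^m$ and $q\in[1,\infty]$.*

*(a) If $\|w\|_{\ell_q}\le\varepsilon$, every solution $\hat X$ of (P1) satisfies*

$$\|\hat X-X\|_2\le\frac{e_r(X)}{\sqrt r}+C\,r^{(1/q-1/2)_+}\,\frac{\varepsilon}{m^{1/q}}.$$

*(b) If $X\succeq0$, every solution of (P2) satisfies the same bound with $\varepsilon=\|w\|_{\ell_q}$.*

**Corollary 2.** *Theorem 1 holds with absolute constants for every 3-design. In particular it holds for qubit stabilizer states and for every orbit of the complex or real multiqubit Clifford group. For an odd prime $p$, it holds for every Clifford orbit in $(\mathbb C^p)^{\otimes\ell}$, with constants depending only on $p$.*

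Section 8 shows that the number of measurements, the design order, the exponent $m/r$ and the noise factor are all optimal in order. The constant $C$ given by the proof is extremely large, so the theorem settles the order of growth and does not give a practical threshold.

### Method

The main difficulty is the dependence on $r$. For a 3-design and $Z$ of rank $r$, the function $S_Z$ can vanish outside a set of measure $1/r$. This causes the loss in the small-ball arguments of [KZG] and [G].

Our main step shows that there are few such spiky functions. Sampling at height $t$ can afford metric entropy $rd/t^2$. We prove that the parts at height $t$ of the relevant functions $S_Z$ have entropy only $rd/t^{2+\gamma}$ (Proposition 4). We then build a dual certificate one height at a time, so that the errors at different heights add in squares.

Several known ideas enter. The sketch in Section 3 combines Maurey's empirical method with the change-of-measure proof of the dual Sudakov inequality (see [LT]). Decomposition by height is used for restricted isometries in [HR]. The potential in Section 7 is the self-concordant regularizer of online learning [AHR], used in the spirit of the barrier method [BSS], [ALO].

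## 2. Preliminaries

The constants $C,c$, and those implied by $\lesssim$ and $\asymp$, depend only on $L$. We write $Z=Z_+-Z_-$ and $|Z|=Z_++Z_-$, so that $|S_Z|\le S_{|Z|}$.

**Moments.** Put $\nu=1$ if $\mathbb F=\mathbb C$ and $\nu=2$ if $\mathbb F=\mathbb R$. A 2-design satisfies $\mu(aa^*)=I$ and

$$\|S_Z\|^2=\frac d{d+\nu}\big((\operatorname{tr}Z)^2+\nu\|Z\|_2^2\big).$$

Hence

$$|\operatorname{tr}Z|\le\|S_Z\|,\qquad\|Z\|_2^2\le2\|S_Z\|^2,\qquad\|S_Z-\operatorname{tr}Z\|^2\le2\|Z\|_2^2.\tag{2}$$

By duality, every $\mathbb F$-valued function $f$ satisfies

$$\|\mu(f\,aa^*)-\mu(f)I\|_2\le\sqrt2\,\|f\|,\qquad\text{and, if }\mathbb F=\mathbb C,\quad\|\mu(f\,aa^T)\|_2\le\sqrt2\,\|f\|.\tag{3}$$

The second bound uses $\mu\big((a\otimes a)(a\otimes a)^*\big)\preceq2I$.

For a 3-design and a unit vector $v$, Wick's formula gives

$$\mu(S_Z^2S_{vv^*})=\frac{d^2}{(d+\nu)(d+2\nu)}\Big((\operatorname{tr}Z)^2+\nu\|Z\|_2^2+2\nu(\operatorname{tr}Z)\,v^*Zv+2\nu^2v^*Z^2v\Big)\le6\|S_Z\|^2 .$$

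So every 3-design is 6-regular. From now on $\mu$ is $L$-regular.

**Projection onto quadratic functions.** Let $P$ be the orthogonal projection of $L_2(\mu)$ onto $\{S_Z:Z\in H_d\}$. Splitting $Z$ into scalar and traceless parts shows that $P$ has kernel

$$\Pi(a,b)=1+\frac{d+\nu}{\nu d}\big(|a^*b|^2-d\big).$$

Put $\chi(a,b)=|a^*b|/\sqrt d$, which is at most $\sqrt d$. Applying (1) with $Z=Y=aa^*/d$ gives the second of the bounds

$$|\Pi|\le2d(1+\chi^2),\qquad\int\chi(a,b)^6\,d\mu(b)\le3L\quad\text{for every }a.\tag{4}$$

**Two standard inequalities.**

* Carbery–Wright [CW]: if $p\ne0$ is a real polynomial of degree at most $k$ in independent Gaussians, then $\Pr\big(|p|\le s(\mathbb Ep^2)^{1/2}\big)\le C_ks^{1/k}$.
* Bernstein–Freedman [F]: if martingale differences $\xi_k\le b$ have conditional variances at most $v$, then $\Pr\big(\sum_{k\le n}\xi_k\ge n\theta\big)\le\exp\big(-n\theta^2/(2v+2b\theta/3)\big)$.

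**The two main estimates.** Until Section 8, $r\in[1,2d]$ is a real number, $K=4L$, and

$$T=\{Z\in H_d:\ \|S_Z\|\le1,\ \|Z\|_1\le\sqrt r\}.$$

For $Z\in T$ put $\alpha=S_{|Z|}/\sqrt r$. Then $\mu(\alpha)\le1$, so (2) and (1) give

$$\|(\alpha-1)_+\|\le2/\sqrt r,\qquad\mu(S_Z^2\alpha)\le L.\tag{5}$$

**Theorem 3.** *If $m\ge Crd$, then with probability at least $1-e^{-cm/r}$,*

$$\|\mathcal AZ\|_{\ell_q}\ge c\,m^{1/q}\,r^{-(1/q-1/2)_+}\|S_Z\|$$

*for all $q\in[1,\infty]$ and all $Z$ with $\|Z\|_1\le\sqrt r\,\|S_Z\|$.*

Let $\psi_t$ be the odd function that, on $[0,\infty)$, vanishes outside $[t,5t]$, equals $t$ on $[2t,4t]$, and is linear on $[t,2t]$ and on $[4t,5t]$. It is 1-Lipschitz.

**Proposition 4.** *There are an absolute constant $\gamma>0$ and constants $t_*,C$ such that, for $t_*\le t\le K\sqrt r$, the set $\{\psi_t(S_Z):Z\in T\}$ can be covered by $\exp(Crd\,t^{-2-\gamma})$ balls of radius $Ct^{-\gamma/2}$ in $L_2(\mu)$.*

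Sections 3–5 prove Proposition 4. Sections 6 and 7 deduce Theorem 3.

## 3. Guessing from Gaussian sketches

Consider a property of an object that depends on $Z\in T$. We say that such an object can be **guessed at cost $H$** if some random experiment, not depending on $Z$, produces one with probability at least $e^{-H}$ for each $Z$ under consideration. An experiment may use the outputs of earlier experiments. With fresh randomness at each stage, costs add.

Guessing gives covering bounds. Suppose that a random point of a pseudometric space lands within distance $s$ of each given element of a set with probability at least $e^{-H}$. Then a subset whose pairwise distances exceed $2s$ has at most $e^H$ elements, because the corresponding events are disjoint. So the set is covered by $e^H$ balls of radius $2s$.

Let $1\le\sigma\le K\sqrt r$ and $\tau\ge\sigma$. Put

$$R=\lceil r/\sigma^2\rceil\asymp r/\sigma^2,\qquad\beta=\tau\sqrt R/d.$$

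Take independent centered Gaussian vectors $u_i,g_i\in\mathbb F^d$ for $i\le2R$, circularly symmetric if $\mathbb F=\mathbb C$. Each $g_i$ has covariance $I$. For $i\le R$, $u_i$ has covariance $Z_+$ and we set $\epsilon_i=1$. For $i>R$, it has covariance $Z_-$ and we set $\epsilon_i=-1$. The **$(\sigma,\tau)$-sketch** of $Z$ is

$$\hat Z=\frac1R\sum_{i\le2R}\epsilon_i\,(u_i+\sqrt\beta g_i)(u_i+\sqrt\beta g_i)^*.$$

**Lemma 5.** *Suppose that a rule not depending on $Z$, applied to at most 36 independent $(\sigma,\tau)$-sketches of $Z$, produces a desired object with probability at least $1/2$. Then such an object can be guessed at cost $\lesssim1+rd/(\sigma\tau)$.*

*Proof.* The relative entropy of $N(0,Z_\pm+\beta I)$ with respect to $N(0,\beta I)$ is at most $\operatorname{tr}Z_\pm/\beta$. So the joint law $Q_Z$ of the sketches satisfies

$$H:=\mathrm{KL}(Q_Z\|Q_0)\le36R\sqrt r/\beta\lesssim rd/(\sigma\tau).$$

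For any event $\mathcal G$, data processing gives $H\ge Q_Z(\mathcal G)\log(1/Q_0(\mathcal G))-\log2$. Thus $Q_Z(\mathcal G)\ge1/2$ implies $Q_0(\mathcal G)\ge e^{-2H-2}$. The required experiment applies the rule to sketches of the zero matrix. ∎

Write $\hat Z=Z+W_0+W_1+W_2$, where

$$W_0=\frac1R\sum\epsilon_iu_iu_i^*-Z,\qquad W_1=\frac{\sqrt\beta}R\sum\epsilon_i(u_ig_i^*+g_iu_i^*),\qquad W_2=\frac\beta R\sum\epsilon_ig_ig_i^*.$$

These matrices are centered and mutually uncorrelated. By Wick's formula, the kernels $\Sigma_j(a,b)=\mathbb E\,S_{W_j}(a)S_{W_j}(b)$ are

$$\Sigma_0=\frac\nu R\sum_\pm|a^*Z_\pm b|^2,\qquad\Sigma_1=\frac{2\nu\beta}R\operatorname{Re}\big(a^*|Z|b\;b^*a\big),\qquad\Sigma_2=\frac{2\nu\tau^2\chi^2}d.\tag{6}$$

Since $\beta d\sqrt r/R\le\sigma\tau$, we obtain

$$\Sigma_0(a,a)\asymp\sigma^2\alpha(a)^2,\qquad\mathbb E\,S_{\hat Z}(a)^2\asymp S_Z(a)^2+\sigma^2\alpha(a)^2+\tau^2,\tag{7}$$

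$$|(\Sigma_1+\Sigma_2)(a,b)|\lesssim\tau^2\,(1+\alpha(a))(1+\alpha(b))\,\frac{\chi(a,b)}{\sqrt d}.\tag{8}$$

## 4. Entropy on a given small set

**Lemma 6.** *Let $1/r\le\delta\le1$ and $\mu(F)\le\delta$. Then $\{1_FS_Z:Z\in T\}$ can be covered by $\exp(Crd\,\delta^{37/36})$ balls of radius $C\delta^{1/72}$ in $L_2(\mu)$.*

The important feature is that the exponent $37/36$ exceeds one.

*Proof.* Hölder's inequality in the variable $b$, together with (4), gives

$$\iint_{F\times F}(1+\chi^2)^2\,d\mu\,d\mu\lesssim\delta^{4/3}.\tag{9}$$

**Case 1: $r>d\delta^{1/6}$.** By (4) and (9), the operator $P1_FP$ has squared Hilbert–Schmidt norm $\iint_{F\times F}\Pi^2\lesssim d^2\delta^{4/3}$. Its eigenfunctions with eigenvalue above $\delta^{1/36}$ therefore span a space of dimension

$$\lesssim d^2\delta^{4/3-1/18}\le rd\,\delta^{10/9}.$$

The component of $S_Z$ orthogonal to this space has norm at most $\delta^{1/72}$ on $F$. The unit ball of the space has a $\delta^{1/72}$-net of log-cardinality $\lesssim rd\,\delta^{10/9}\log(3/\delta)\lesssim rd\,\delta^{37/36}$. This proves the lemma in Case 1.

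**Case 2: $r\le d\delta^{1/6}$.** Define a seminorm

$$[W]=\sup_{Y\in T}\langle1_FS_W,S_Y\rangle\le\|P(1_FS_W)\|.$$

Take $\sigma=\delta^{-1/2+1/36}$ and $\tau=\delta^{-1/2-1/18}$, so that $\sigma\tau=\delta^{-37/36}$. We claim that

$$\mathbb E[\hat Z-Z]\lesssim\delta^{1/36}.\tag{10}$$

Given (10), Markov's inequality and Lemma 5 provide a net in $T$ of $[\cdot]$-radius $C\delta^{1/36}$. Its log-cardinality is $\lesssim1+rd\,\delta^{37/36}\lesssim rd\,\delta^{37/36}$. For $Y,Z\in T$ we have $(Z-Y)/2\in T$, and hence $\|1_FS_{Z-Y}\|^2\le2[Z-Y]$. So (10) implies the lemma.

*The terms $W_0$ and $W_2$.* By (5), $\|1_F\alpha\|\le3\sqrt\delta$. Hence (7) gives $\mathbb E[W_0]\lesssim\sigma\sqrt\delta=\delta^{1/36}$. By (4), (6) and (9),

$$\mathbb E\big([W_2]^2\big)\le\iint_{F\times F}\Pi\,\Sigma_2\lesssim\tau^2\delta^{4/3}=\delta^{2/9}.$$

*The term $W_1$.* Condition on the $u_i$. Then $B=\mu(1_FS_{W_1}\,aa^*)$ is a centered Gaussian self-adjoint matrix, and $[W_1]=\sup_{Y\in T}\operatorname{tr}(BY)$.

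Put $k=\lceil\sqrt{rd}\,\rceil$, so that $r\le k\le d$. Let $\Theta$ be the sum of the $k$ largest eigenvalues of $\mathbb E_gB^2$. Let $Q$ project onto corresponding eigenvectors, and put $B'=(I-Q)B(I-Q)$. Then

$$\mathbb E_g\|B-B'\|_2^2\le4\Theta,\qquad\mathbb E_gB'^2\preceq(\Theta/k)I.$$

Wick's formula and the inequality $\operatorname{tr}(XYXY)\le\operatorname{tr}(X^2Y^2)$ for self-adjoint $X,Y$ give

$$\mathbb E_g\|B'\|_4^4\le3\operatorname{tr}\big((\mathbb E_gB'^2)^2\big)\le3d\,\Theta^2/k^2.$$

Every $Y\in T$ has $\|Y\|_2\le\sqrt2$ and $\|Y\|_{4/3}\le(\|Y\|_1\|Y\|_2)^{1/2}\lesssim r^{1/4}$. Hölder's inequality now yields

$$\mathbb E_g[W_1]\lesssim\sqrt\Theta\,\big(1+(rd/k^2)^{1/4}\big)\lesssim\sqrt\Theta.\tag{11}$$

To bound $\Theta$, observe that for $v\in\mathbb F^d$,

$$Bv=\frac{\sqrt\beta}R\sum_i\epsilon_i\Big(\mu\big(1_F(a^*v)(a^*u_i)\,aa^T\big)\bar g_i+\mu\big(1_F(a^*v)(u_i^*a)\,aa^*\big)g_i\Big).$$

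Put $U=\sum u_iu_i^*$ and $M=\mu(1_F\,aa^*)$. Applying (3) to each matrix in this sum gives

$$\mathbb E_gB^2\preceq\frac{C\beta}{R^2}\Big(\mu(1_FS_U\,aa^*)+d\,MUM\Big).$$

By (3), the $k$ largest eigenvalues of $\mu(1_FS_U\,aa^*)$ sum to at most $(k\sqrt\delta+\sqrt{2k})\|1_FS_U\|$. We have $k\delta\ge1$, and $\mathbb E\,S_U(a)^2\le3R^2r\,\alpha(a)^2$. So this sum has expectation $\lesssim R\sqrt r\,k\delta$.

Also by (3), $M=\mu(F)I+M'$ with $\|M'\|_2^2\le2\delta$. Therefore

$$\mathbb E\operatorname{tr}(MUM)=R\operatorname{tr}(M^2|Z|)\lesssim R(\delta^2\sqrt r+\delta)\lesssim R\sqrt r\,\delta^{3/2}.$$

Since $k/d\le2\delta^{1/12}$, we conclude that

$$\mathbb E\,\Theta\lesssim\frac{\beta d\sqrt r}R\,\delta\Big(\frac kd+\sqrt\delta\Big)\lesssim\sigma\tau\,\delta^{13/12}=\delta^{1/18}.$$

Together with (11), this proves (10). ∎

## 5. Proof of Proposition 4

Fix $Z\in T$ and let $E=\{t\le|S_Z|\le5t\}$. We will guess a set of measure at most $t^{-1.98}$ that essentially contains $E$, and then apply Lemma 6.

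Set

$$\zeta=10^{-3},\qquad\gamma=\frac{\zeta}{296\cdot6^{1990}},\qquad\Gamma=t^\gamma,\qquad\Lambda=\Gamma^{37},\qquad\eta_i=\Lambda^{-6^i}.$$

Then $\eta_{1990}^{-8}=t^\zeta$. We take $t_*$ so large that $\Gamma$ exceeds the finitely many constants below, none of which depends on $t_*$. Since $t\lesssim\sqrt r\lesssim\sqrt d$, we have $rd\gtrsim t^4$. Additive costs of order $\log t$ are therefore negligible.

Define the functions

$$x=S_Z/t,\qquad\Omega=1+|x|+\alpha,\qquad\Delta=|x|+(\alpha-1)_+.$$

Then $\Omega\le2+\Delta$, and $\|\Delta\|\lesssim1/t$ by (5).

### Step 1. Excluding much larger values

Take 36 independent $(t,\Gamma t)$-sketches and put

$$F_0=\{a:\ |S_{\hat Z_l}(a)|\le\Gamma^2t\ \text{ for all }l\le36\}.$$

By (7), $\mathbb E\,S_{\hat Z}(a)^2\gtrsim t^2\Omega(a)^2$. The Carbery–Wright inequality in degree two gives

$$\Pr(a\in F_0)\lesssim\big(\Gamma^2/\Omega(a)\big)^{18}.$$

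If $a\in E$ and $\alpha(a)\le\Gamma$, then (7) and Chebyshev's inequality give $\Pr(a\notin F_0)\lesssim\Gamma^{-2}$. Moreover $\mu(S_Z^21_{\{\alpha>\Gamma\}})\le L/\Gamma$ by (5).

By Fubini's theorem and Markov's inequality, with probability at least $1/2$,

$$t^2\mu(1_{F_0}\Omega^{18}\Delta^2)\le\Lambda,\qquad\|1_{E\setminus F_0}S_Z\|^2\lesssim1/\Gamma.\tag{12}$$

By Lemma 5, a set $F_0$ satisfying (12) can be guessed at cost $\lesssim rd\,t^{-2-\gamma}$. Fix such a set.

For $F\subseteq F_0$ put $M_j(F)=t^2\mu(1_F|x|^j)$. Since $\Omega\le\max(4,2\Delta)$, (12) implies

$$M_j(F)\le\Lambda\quad(2\le j\le20),\qquad\mu(1_F\Omega^{14})\lesssim\mu(F)+\Lambda t^{-2}.\tag{13}$$

### Step 2. Shrinking a set while keeping part of its mass

**Claim.** *Let $0\le i<1990$, $\delta=t^{-i\zeta}$ and $\eta=\eta_i$. Suppose we are given $F\subseteq F_0$ with $\mu(F)\le\delta$ and $M_8(F)\ge\eta$. At cost $\lesssim rd\,t^{-2-\zeta}$, we can guess $F'\subseteq F$ with $\mu(F')\le t^{-\zeta}\delta$ and $M_8(F')\ge\eta^6=\eta_{i+1}$.*

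Take seven independent $(t^{1-\zeta},t^{1+2\zeta})$-sketches and put

$$f=1_Fx^7,\qquad\hat f=1_F\prod_{l=1}^7\frac{S_{\hat Z_l}}t.$$

Then $\mathbb E\hat f=f$. The noise in each sketch exceeds the height $t$ that we want to detect. The projection $P$ cancels most of this noise, as we now show.

*The noise.* Write $S_{\hat Z_l}/t=\phi_l+\xi_l$, where $\phi_l$ comes from $Z+W_0$ and $\xi_l$ comes from $W_1+W_2$. By (7) and (8),

$$\mathbb E\,\phi_l(a)^2\lesssim x(a)^2+t^{-2\zeta}\Omega(a)^2,\qquad|\mathbb E\,\xi_l(a)\xi_l(b)|\lesssim t^{4\zeta}\,\Omega(a)\Omega(b)\,\frac{\chi(a,b)}{\sqrt d}.$$

Expand $\hat f$ into $2^7$ terms. Each term $h$ is $1_F$ times a product of seven independent factors.

If $h$ has at least three factors $\xi_l$, then (4) gives

$$\begin{aligned}\mathbb E\|Ph\|^2&=\iint\Pi(a,b)\,\mathbb E\,h(a)h(b)\\&\lesssim\frac{t^{28\zeta}}{\sqrt d}\iint_{F\times F}\Omega(a)^7\Omega(b)^7(1+\chi^2)\chi^3\ \lesssim\ t^{28\zeta-1}\mu(1_F\Omega^{14}).\end{aligned}$$

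The last step uses $2\Omega(a)^7\Omega(b)^7\le\Omega(a)^{14}+\Omega(b)^{14}$, the moment bound in (4), and $t\lesssim\sqrt d$.

Otherwise $h$ has at least five factors $\phi_l$. Then, using (12),

$$\mathbb E\|Ph\|^2\le\mathbb E\|h\|^2\lesssim t^{8\zeta}\mu\big(1_F\Omega^4(x^2+t^{-2\zeta}\Omega^2)^5\big)\lesssim\Lambda t^{8\zeta-2}+t^{-2\zeta}\mu(1_F\Omega^{14}).$$

Since $\delta\ge t^{-1.99}=t^{10\zeta-2}$, these estimates and (13) give

$$\mathbb E\|P\hat f\|^2\lesssim\Lambda\,t^{-2\zeta}\delta.\tag{14}$$

*The signal.* We have $\|Pf\|\ge\langle f,S_Z\rangle=M_8(F)/t\ge\eta/t$, and $\mu(|f|)\le\Lambda/t^2$. Put $\theta=\eta^2/(2\Lambda)$ and $G=F\cap\{|Pf|\ge\theta\}$. Then

$$\|Pf\|^2=\langle f,Pf\rangle\le\frac{\eta^2}{2t^2}+\|1_Gf\|\,\|Pf\|.$$

Thus $\|1_Gf\|\ge\eta/(2t)$, that is, $M_{14}(G)\ge\eta^2/4$. By Cauchy–Schwarz and (13),

$$M_8(G)\ge\frac{M_{14}(G)^2}{M_{20}(G)}\ge\frac{\eta^4}{16\Lambda}.$$

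*The new set.* Put $F'=F\cap\{|P\hat f|>c_0\theta\}$, where $c_0$ is a small absolute constant. This rule uses only $F$, $i$ and the sketches.

For $a\in G$, the variable $P\hat f(a)$ is a Gaussian polynomial of degree at most 14 whose mean has modulus at least $\theta$. By Carbery–Wright, we can choose $c_0$ so that $\Pr(a\notin F')\le1/8$. Hence, with probability at least $3/4$,

$$M_8(F')\ge M_8(G)/2\ge\eta^4/(32\Lambda)\ge\eta^6.$$

By (14) and Markov's inequality, with probability at least $3/4$,

$$\mu(F')\le C\Lambda^3\eta^{-4}t^{-2\zeta}\delta\le\eta^{-8}t^{-2\zeta}\delta\le t^{-\zeta}\delta.$$

Both displays use that $\eta\le1/\Lambda$ and that $\Lambda$ is large. Lemma 5 now proves the claim.

### Step 3. Exhaustion

Let $D\subseteq F_0$ satisfy $M_8(D)\ge1/\Lambda=\eta_0$. Applying the claim 1990 times produces a subset of $D$ with measure at most $t^{-1.99}$ and $M_8$-mass at least $\eta_{1990}$.

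Start from $D=F_0$, remove such a subset, and repeat until $M_8(D)<1/\Lambda$. By (13), this takes at most $\Lambda/\eta_{1990}\le t^{\zeta/4}$ rounds. We guess the number of rounds uniformly, at cost $\lesssim\log t$.

Let $F$ be the union of the removed sets. On $E$ we have $S_Z^2\le t^2x^8$. Together with (12), this gives

$$\mu(F)\le t^{-1.98},\qquad\|1_{E\setminus F}S_Z\|^2\lesssim1/\Gamma.$$

The total cost so far is $\lesssim rd\,t^{-2-\gamma}+t^{\zeta/4}\,rd\,t^{-2-\zeta}\lesssim rd\,t^{-2-\gamma}$.

Apply Lemma 6 to $F$ with $\delta=t^{-1.98}$. This is allowed because $t^{-1.98}\ge t^{0.02}/(K^2r)\ge1/r$ for large $t_*$. Choose one of the centers $h$ uniformly at random. At an additional cost $\lesssim rd\,t^{-2.035}$, it satisfies $\|h-1_FS_Z\|\lesssim t^{-1.98/72}$. Then

$$\|\psi_t(h)-\psi_t(S_Z)\|\le\|h-1_FS_Z\|+\|1_{E\setminus F}S_Z\|\lesssim t^{-\gamma/2}.$$

We have guessed $\psi_t(S_Z)$ to accuracy $Ct^{-\gamma/2}$ at cost $\lesssim rd\,t^{-2-\gamma}$. The covering bound follows as in Section 3. ∎

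## 6. A small family of test functions

Put $t_j=2^{j-1}t_*$ for $j\ge1$. Let $J\ge0$ be the number of these heights with $t_j\le K\sqrt r$. For $1\le j\le J$, let $\mathcal H_j$ be the set of centers given by Proposition 4 at height $t_j$, and let $\varepsilon_j=Ct_j^{-\gamma/2}$ be the radius. Enlarge $t_*$ so that $t_*\ge3$ and $\sum_{j\ge1}\varepsilon_j\le1/100$. From now on $t_*$ is a fixed constant.

We also need a bottom level. Keeping the $k$ eigenvalues of $Z\in T$ of largest modulus changes $Z$ by at most $\sqrt{r/k}$ in Frobenius norm. Matrices of rank at most $k$ and bounded Frobenius norm have $s$-nets of size $(C/s)^{Ckd}$ [CP, Lemma 3.1]. Take $k$ to be a large multiple of $r$, and also discretize $\operatorname{tr}Z\in[-1,1]$. By (2), the set $\{S_Z:Z\in T\}$ then has a $1/100$-net of size $e^{Crd}$.

Put $t_0=2t_*$, and let $\psi_0$ be clipping to $[-t_0,t_0]$. Let $\mathcal H_0$ be the image of this net under $\psi_0$.

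Now let $Z\in T$ with $\|S_Z\|=1$. Choose $h_0\in\mathcal H_0$ within $1/100$ of $\psi_0(S_Z)$, and $h_j\in\mathcal H_j$ within $\varepsilon_j$ of $\psi_{t_j}(S_Z)$. Let $D_J$ be the whole sphere. For $j=J,\dots,1$ define

$$E_j=D_j\cap\{|h_j|\ge t_j/2\},\qquad f_j=t_j\operatorname{sgn}(h_j)1_{E_j},\qquad D_{j-1}=D_j\setminus E_j.$$

Finally put $E_0=D_0$, $f_0=h_01_{E_0}$ and $f=\sum_{j=0}^Jf_j$. The $f_j$ have disjoint supports, and $|f_j|\le t_j\lesssim\sqrt r$.

Call $(h_J,\dots,h_j)$ the *level-$j$ history* of $Z$. It determines $D_i$, $E_i$ and $f_i$ for all $i\ge j$. Summing a geometric series gives

$$\#\{\text{level-}j\text{ histories}\}\le\exp(Crd\,t_j^{-2-\gamma})\qquad(0\le j\le J).\tag{15}$$

**Lemma 7.** *We have $\|f\|\le2$, $\langle f,S_Z\rangle\ge1/10$, and $\mu(D_j)\ge1/2$ for all $j$.*

*Proof.* For $j\ge1$ let $B_j=\{|h_j-\psi_{t_j}(S_Z)|\ge t_j/2\}$, so that $t_j^2\mu(B_j)\le4\varepsilon_j^2$. On $E_j\setminus B_j$, the functions $f_j$ and $S_Z$ have the same sign, and $t_j<|S_Z|<5t_j$. Hence

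$$f^\circ=\psi_0(S_Z)1_{E_0}+\sum_{j\ge1}f_j1_{B_j^c}$$

satisfies $|f^\circ|\le|S_Z|$, $f^\circ S_Z\ge0$ and $\|f-f^\circ\|\le0.03$. So $\|f\|\le2$. Since $|f|\ge t_*$ outside $D_0$, we also get $\mu(D_j)\ge1-4/t_*^2\ge1/2$.

Consider a point outside the set

$$B=\{|S_Z|>2^{J+1}t_*\}\cup\bigcup_{j=1}^J\big(B_j\cap\{|S_Z|\le4t_j\}\big).$$

If $2t_i\le|S_Z|\le4t_i$ for some $1\le i\le J$, the point lies in no $B_j$ with $j\ge i$. In particular $|h_i|\ge t_i/2$, so the point lies in $E_j\setminus B_j$ for some $j\ge i$. Otherwise $|S_Z|\le t_0$, and the point lies in no $B_j$ at all. In both cases $f^\circ S_Z\ge S_Z^2/5$.

We have $2^{J+1}t_*>2K\sqrt r$ and $|S_Z|\le\sqrt r\,\alpha$. So (5) gives

$$\mu(1_BS_Z^2)\le\frac L{2K}+64\sum_j\varepsilon_j^2\le\frac14.$$

Therefore $\langle f,S_Z\rangle\ge3/20-0.03\ge1/10$. ∎

## 7. Dual certificates and the proof of Theorem 3

We now approximate $\mu(f\,aa^*)$ by a linear combination of the sampled matrices $a_ka_k^*$.

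### The potential

Put $\rho=\sqrt r/d$ and $\kappa=1/(100d)$. Let $\mathcal D$ be the convex set of pairs $(U,V)$ of positive definite matrices with

$$\operatorname{tr}(U+V)\le3\sqrt r,\qquad\|U\|_2,\|V\|_2\le3,\qquad\|S_{U-V}\|\le1.$$

For $N\in H_d$ define

$$\Psi(N)=\max_{(U,V)\in\mathcal D}\Big\{\operatorname{tr}\big(N(U-V)\big)+\kappa\log\det(U/\rho)+\kappa\log\det(V/\rho)\Big\}.$$

The maximizer exists and is unique. For $Z\in T$, the pair $(Z_++\rho I,Z_-+\rho I)$ lies in $\mathcal D$. This fact and the inequality $\log s\le s-1$ give

$$\Psi(N)\ge\sup_{Z\in T}\operatorname{tr}(NZ),\qquad\Psi(0)\le\kappa d=1/100.\tag{16}$$

**Lemma 8.** *Let $(U,V)$ be the maximizer for $N$. For $B\in H_d$ put $B_U=U^{1/2}BU^{1/2}$ and $B_V=V^{1/2}BV^{1/2}$. If $\|B_U\|_2,\|B_V\|_2\le\kappa/2$, then*

$$\Psi(N+B)\le\Psi(N)+\operatorname{tr}\big(B(U-V)\big)+\kappa^{-1}\big(\|B_U\|_2^2+\|B_V\|_2^2\big).$$

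*Proof.* Let $(U',V')\in\mathcal D$. Put $X=U^{-1/2}U'U^{-1/2}$, $Y=V^{-1/2}V'V^{-1/2}$, and

$$\Phi(A,X)=\operatorname{tr}\big((A-I)(X-I)\big)+\log\det X.$$

First-order optimality of $(U,V)$ says that

$$\operatorname{tr}\big(N(U'-V'-U+V)\big)+\kappa\operatorname{tr}(X-I)+\kappa\operatorname{tr}(Y-I)\le0.$$

So the objective for $N+B$ at $(U',V')$ is at most

$$\Psi(N)+\operatorname{tr}\big(B(U-V)\big)+\kappa\,\Phi(B_U/\kappa,X)+\kappa\,\Phi(-B_V/\kappa,Y).$$

If $\|A\|_\infty\le1/2$, then $\Phi(A,\cdot)$ is maximized at $(I-A)^{-1}$. The maximum equals $-\operatorname{tr}A-\log\det(I-A)$, which is at most $\|A\|_2^2$. ∎

### One level

**Lemma 9.** *Let $\mu(D)\ge1/2$, and let $g$ vanish outside $D$, with $|g|\le t$ and $\|g\|\le2$. Let $0<\theta\le1$ satisfy $t/\theta\le K_1\sqrt r$. Fix $N\in H_d$. Let $b_1,\dots,b_n$ be independent with law $\mu(\cdot\mid D)$, where $n\ge C_1rd$ and $C_1$ depends only on $K_1$.*

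*There are coefficients $\lambda_k\in\{0,\mu(D)g(b_k)\}$ such that, with probability at least $1-2e^{-n\theta^2/(10t^2)}$,*

$$\frac1n\sum\lambda_k^2\le\|g\|^2+\theta,$$

$$\Psi\Big(N+\mu(g\,aa^*)-\frac1n\sum\lambda_kb_kb_k^*\Big)\le\Psi(N)+10\theta+\frac{C_1rd}n\big(\|g\|^2+\theta\big).$$

*The coefficients depend on the sample only through the positions and values of those $b_k$ with $g(b_k)\ne0$.*

*Proof.* Implied constants in this proof depend on $K_1$. Recursively, let $(U_k,V_k)$ be the maximizer for $N+B_1+\dots+B_{k-1}$, and put $Z_k=U_k-V_k$. Define

$$G_k=\{|S_{Z_k}|\le t/\theta,\ \ S_{U_k+V_k}\le3\sqrt r+t/\theta\},$$

$$\lambda_k=\mu(D)\,g(b_k)\,1_{G_k}(b_k),\qquad B_k=\frac1n\big(\mu(g\,aa^*)-\lambda_kb_kb_k^*\big).$$

These coefficients have the stated dependence on the sample.

The independent variables $\mu(D)^2g(b_k)^2$ dominate $\lambda_k^2$. They lie in $[0,t^2]$, have mean at most $\|g\|^2$, and have variance at most $4t^2$. Bernstein's inequality gives the first conclusion, with failure probability at most $e^{-n\theta^2/(10t^2)}$.

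*Second-order terms.* By (3), $\|\mu(g\,aa^*)\|_\infty\le3\|g\|$. Also $\|U^{1/2}bb^*U^{1/2}\|_2=S_U(b)$. The definition of $G_k$ therefore gives

$$\|(B_k)_{U_k}\|_2+\|(B_k)_{V_k}\|_2\lesssim\frac{\|g\|+|\lambda_k|\sqrt r}n\lesssim\frac rn.$$

This is at most $\kappa/2$ when $C_1$ is large, so Lemma 8 applies at every step. Its second-order terms sum to

$$\lesssim\frac{rd}n\Big(\|g\|^2+\frac1n\sum\lambda_k^2\Big).$$

*First-order terms.* We have $n\operatorname{tr}(B_kZ_k)=\langle g,S_{Z_k}\rangle-Y_k$, where $Y_k=\lambda_kS_{Z_k}(b_k)$. Given the past, $Y_k$ has mean $\langle g1_{G_k},S_{Z_k}\rangle$ and second moment at most $t^2$. Moreover $|Y_k|\le t^2/\theta$.

By (2) and Chebyshev's inequality, $\mu(G_k^c)\le73\,\theta^2/t^2$. Hence

$$|\langle g1_{G_k^c},S_{Z_k}\rangle|\le t\,\mu(G_k^c)^{1/2}\le9\theta.$$

Freedman's inequality now gives $\sum_k\operatorname{tr}(B_kZ_k)\le10\theta$, with failure probability at most $e^{-3n\theta^2/(10t^2)}$. Summing Lemma 8 over $k$ completes the proof. ∎

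### Proof of Theorem 3

For $0\le j\le J$ put

$$\theta_j=c_1\Big(t_j^{-\gamma/2}+(t_j/\sqrt r)^{1/2}\Big).$$

The heights $t_1,\dots,t_J$ form a geometric sequence, and all $t_j\lesssim\sqrt r$. So we can fix $c_1>0$, depending only on $L$, with $\sum_j\theta_j\le10^{-3}$. Then $t_j/\theta_j\le K_1\sqrt r$ for some $K_1$ depending only on $L$.

Extend the sample to an infinite independent sequence, and let $n=\lfloor m/4\rfloor$. Along each history start from $N_{J+1}=0$. For $j=J,\dots,0$, apply Lemma 9 with

$$(N,D,g,t,\theta)=(N_{j+1},D_j,f_j,t_j,\theta_j).$$

Take $b_1,\dots,b_n$ to be the first $n$ terms of the sequence that lie in $D_j$. Let $N_j$ be the updated matrix, that is, the argument of $\Psi$ on the left side in Lemma 9. It depends on $Z$ only through the level-$j$ history.

We check that this use of the lemma is legitimate. Fix a level-$j$ history. By the last sentence of Lemma 9 and induction, $N_{j+1}$ is determined by the positions and values of the sample points in $\bigcup_{i>j}E_i$, which is the complement of $D_j$. Conditionally on this information, the remaining points are independent with law $\mu(\cdot\mid D_j)$.

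By Hoeffding's inequality, at least $n$ of $a_1,\dots,a_m$ lie in $D_j$, except with probability $e^{-m/8}$. So for a fixed history, step $j$ succeeds using only the first $m$ points, except with probability $3e^{-n\theta_j^2/(10t_j^2)}$. Now

$$\frac{\theta_j^2}{t_j^2}\ge c_1^2\Big(t_j^{-2-\gamma}+\frac1{t_j\sqrt r}\Big).$$

When $m\ge Crd$ with $C$ large, the first term pays for a union bound over the histories counted in (15). Every step of every history therefore succeeds, except with probability

$$3\sum_{j=0}^J\exp\Big(-\frac{c_1^2\,n}{10\,t_j\sqrt r}\Big)\le e^{-cm/r}.$$

Work on this event, and let $Z\in T$ with $\|S_Z\|=1$. Because the sets $E_j$ are disjoint, each sample point receives at most one nonzero coefficient. For the same reason $\sum_j\|f_j\|^2=\|f\|^2\le4$. Summing Lemma 9 over the levels gives $\lambda\in\mathbb R^m$ with

$$N_0=\mu(f\,aa^*)-\frac1n\sum_{k\le m}\lambda_ka_ka_k^*,\qquad\|\lambda\|_{\ell_2}^2\le5n,\qquad\|\lambda\|_{\ell_\infty}\lesssim\sqrt r,$$

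and

$$\Psi(N_0)\le\frac1{100}+\frac1{100}+\frac{5C_1rd}n\le\frac1{20}.$$

By (16) and Lemma 7,

$$\frac1n\sum_{k\le m}\lambda_kS_Z(a_k)=\langle f,S_Z\rangle-\operatorname{tr}(N_0Z)\ge\frac1{20}.$$

Let $q'$ be the exponent conjugate to $q$. The two bounds on $\lambda$ give $\|\lambda\|_{\ell_{q'}}\lesssim m^{1/q'}r^{(1/q-1/2)_+}$. Hölder's inequality and homogeneity prove the theorem. ∎

## 8. Recovery and optimality

### Proof of Theorem 1

Apply Theorem 3 with parameter $r'=\min(64r,2d)$. Put $Z=\hat X-X$. For both programs, $\|\mathcal AZ\|_{\ell_q}\le2\varepsilon$.

Mirsky's inequality for singular values, $\|X+Z\|_1\ge\sum_i|s_i(X)-s_i(Z)|$, gives

$$\|Z\|_1\le2\sqrt r\,\|Z\|_2+2e_r(X)+\big(\|\hat X\|_1-\|X\|_1\big).$$

For (P1), the last bracket is at most zero. For (P2), it equals $\operatorname{tr}Z\le\|S_Z\|$. In both cases (2) gives

$$\|Z\|_1\le4\sqrt r\,\|S_Z\|+2e_r(X).$$

If $e_r(X)\ge2\sqrt r\,\|S_Z\|$, then $\|Z\|_2\le\sqrt2\,\|S_Z\|\le e_r(X)/\sqrt r$.

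Otherwise $\|Z\|_1\le8\sqrt r\,\|S_Z\|$. We always have $\|Z\|_1\le\sqrt{2d}\,\|S_Z\|$, so $\|Z\|_1\le\sqrt{r'}\,\|S_Z\|$. Theorem 3 then gives

$$\|Z\|_2\le\sqrt2\,\|S_Z\|\lesssim r^{(1/q-1/2)_+}m^{-1/q}\varepsilon.\qquad∎$$

### Proof of Corollary 2

The complex multiqubit Clifford group is a unitary 3-design [Z], [W]. The real Clifford group is an orthogonal 3-design (see [HFGW, Proposition 5]). Their orbits are therefore 3-designs, and hence 6-regular.

For an odd prime $p$, every Clifford orbit is a 2-design. Zhu, Mao and Yi [ZMY] prove that its shadow norm is $O(p)$. In our normalization, this says that

$$\mu(S_Y^2S_{vv^*})\le s\|Y\|_2^2,\qquad s=O(p),$$

for all traceless $Y\in H_d$ and unit vectors $v$. For general $Z$, write $S_Z=S_Y+\operatorname{tr}Z$, where $Y$ is the traceless part of $Z$. Then (2) gives (1) with $L=4s+2$. ∎

### Optimality

**Number of measurements.** The positive semidefinite matrices of rank $r$ form a manifold of dimension at least $rd/2$. A linear map into $\mathbb R^m$ that is injective on it must have $m\ge rd/2$.

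**Design order.** The following example is from [GKK]. In prime dimension $d=p$, the stabilizer states form $d+1$ mutually unbiased bases, and hence a 2-design. Two vectors of one basis are distinguished by only two of the $d(d+1)$ measurements. Recovery with constant probability therefore needs $m\ge cd^2$. So the third-moment hypothesis cannot be dropped, and the constant in Corollary 2 must depend on $p$.

**Failure probability and noise.** Let $\mu$ be uniform on $\ell$-qubit stabilizer states, and let $r=2^k$ with $1\le k\le\ell$. Put

$$Z=r^{-1/2}\,W\otimes|0\rangle\langle0|^{\otimes(\ell-k)},$$

where $W\ne I$ is a $k$-qubit Pauli matrix. Then $Z$ is traceless, has rank $r$, and $\|Z\|_2=1$.

Projecting the last $\ell-k$ qubits of a stabilizer state onto $|0\rangle$ gives zero or a multiple of a $k$-qubit stabilizer state. In the second case that state is uniformly distributed, by Clifford invariance. It gives $W$ a nonzero expectation with probability $(r-1)/(r^2-1)$. Hence $\mu(S_Z\ne0)\le1/(r+1)$.

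It follows that $\mathcal AZ_+=\mathcal AZ_-$ with probability at least $e^{-m/r}$. So the exponent $m/r$ in Theorem 1 has the right order.

For $q\le2$, Hölder's inequality gives

$$\big(\mathbb E\|\mathcal AZ\|_{\ell_q}^q\big)^{1/q}\le m^{1/q}r^{-(1/q-1/2)}.$$

Noise of this order makes $Z_+$ and $Z_-$ indistinguishable, although they are at Frobenius distance one. So no recovery method can improve the order of the factor $r^{(1/q-1/2)_+}$.
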